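# Absence of Mean-Field Criticality in Long-Range RKKY Ising Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents γ ≈ 1 and δ ≈ 2 of R$_x$Y$_{1-x}$Ru$_2$Si$_2$ (R = Dy, Tb, Gd) have been attributed to a mean-field, or marginally mean-field, universality class of Ruderman–Kittel–Kasuya–Yosida (RKKY) Ising spin glasses. We prove that this class, defined by its standard finite-size properties, cannot occur in a three-dimensional metal with a nonsingular Fermi surface, however strongly nested. The same holds for a correlated metal with a bounded susceptibility and a Korringa-type spin spectrum. The proof rests on an exact inequality between the zero-field overlap and the nonlinear susceptibility, valid for interactions of any range. For γ = 1 and δ = 2 it requires η ≥ 1 and ν ≥ 1. We then show that these metals cannot produce an RKKY interaction of long enough range to meet this requirement.

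## 1. Introduction

Whether the mean-field theory of the spin glass (SG) describes any real material is an old question, and the RKKY Ising SGs R$_x$Y$_{1-x}$Ru$_2$Si$_2$ are leading candidates. Tabata *et al.* [1] found γ ≈ 1 and δ ≈ 2 for three rare-earth ions with very different anisotropies, and assigned the transitions to the mean-field universality class. Later measurements on the Dy compound gave γ = 1.00(5) and δ = 2.1(1), together with a dynamic exponent above the mean-field value [2]. The class was then described as non- or marginal-mean-field, and ν ≈ 1 and η ≈ 1 were inferred by assuming hyperscaling.

Theory suggests otherwise. If the variance of the couplings decays as $r^{-3-\alpha}$, renormalization-group arguments predict mean-field behavior for α < 1 and marginal behavior at α = 1 [3]. The free-electron RKKY interaction has α = 3 and should act as a short-range one [4]. This discrepancy was left open in [2]. The argument is not rigorous, and it assumes a spherical Fermi surface. Flat sheets slow the decay of the interaction to $1/r$ along their normal [5,6], and electron correlations may change it further.

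Few exact results bear on the question. The Buckingham–Gunton inequality $2-\eta\le d(\delta-1)/(\delta+1)$ [7] was proved for ferromagnets by Fisher [8], and it has a counterpart in percolation [9]. Those proofs use correlation inequalities that fail under frustration. For random systems, Chayes *et al.* [10] proved ν ≥ 2/d for a finite-size correlation length. Tasaki [11] derived exponent inequalities that place the upper critical dimension of SGs at six or above.

In this article we prove a Buckingham–Gunton inequality for Ising SGs with couplings of arbitrary range (Theorem 1 and its corollary). For γ = 1 and δ = 2 it raises the bound ν ≥ 2/3 to ν ≥ 1. We then bound the range of the RKKY interaction in correlated metals (Theorem 2) and for arbitrary nonsingular Fermi surfaces (Theorem 3). Together these results exclude the mean-field and marginal mean-field classes (Theorem 4).

## 2. Theoretical details

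**Spin glass.** We consider $N\le L^3$ spins $\sigma_i=\pm1$ on sites of a periodic lattice with $L^3$ cells, which we label by integer vectors. The couplings are $J_{ij}=\pm J(r_i-r_j)$, where $J(r)$ is the RKKY interaction and the signs are independent and symmetric. Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\cdot]$.

Let $m(h)$ be the averaged magnetization per spin in the reduced field $h=H/T$. Let $Q=\sum_i\sigma_i\sigma_i'$ be the overlap of two replicas in zero field. The nonlinear susceptibility, the SG susceptibility and the Binder ratio are

$$
\chi_{\rm nl}(h)=1-\frac{m(h)}{h},\qquad \chi_{\rm SG}=\frac{[\langle Q^2\rangle]}{N},\qquad B=\frac{[\langle Q^4\rangle]}{[\langle Q^2\rangle]^2}.
$$

Since $\chi_{\rm nl}=(\chi_{\rm SG}-\tfrac23)h^2+\cdots$, the first two are the quantities from which δ and γ were obtained in [1].

**Mean-field class.** Put $\varepsilon=T/T_g-1$. In mean-field theory, the SG susceptibility at wave vector $k$ is proportional to $1/(\varepsilon+{\rm const}\cdot\Phi(k))$, where

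$$
\Phi(k)=\sum_r J(r)^2(1-\cos k\cdot r).
$$

In any sample this susceptibility is largest at $k=0$, because $[\langle\sigma_i\sigma_j\rangle^2]\ge0$. We therefore consider three properties of large samples, at $T_g$ or at any other temperatures $T_L$. The constants $K\ge1$ and $c_e>0$ do not depend on $L$, and δ > 1.

- **(i)** $\chi_{\rm nl}(h)\le Kh^{2/\delta}$ for $0<h\le1$.
- **(ii)** $B\le K$.
- **(iii)** $\chi_{\rm SG}\ge c_e/\Phi(2\pi e/L)$ for each fixed nonzero integer vector $e$.

By the *mean-field class* we mean (i)–(iii) with δ = 2. Property (iii) says that fluctuations do not suppress the correlations below the form set by the interaction. It is also expected at the non-Gaussian long-range fixed points, where $2-\eta=\alpha$ [3,12].

**Conduction electrons.** The function $J(r)$ is the static ground-state response of a local electron spin density $s_r$. We set the exchange constant to one, write $\int_q$ for the Brillouin-zone average, and treat two kinds of host.

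*(A) Correlated metal.* The lattice Hamiltonian has bounded finite-range terms, and both it and its ground state are translation invariant. Write the connected correlation function as

$$
\langle s_r(t)s_0\rangle_c=\int_q\int_0^\infty S(q,\omega)e^{iq\cdot r-i\omega t}d\omega,
$$

and put $\bar S(q,\omega)=S(q,\omega)+S(-q,\omega)$. Then $J(r)=\int_q e^{iq\cdot r}\int_0^\infty \bar S\,d\omega/\omega$. We assume that for all Ω > 0

$$
\int_0^\Omega \bar S(q,\omega)\frac{d\omega}{\omega}\le\min\{\chi_{\max},\,\Omega\,\Gamma(q)\},\qquad \int_q\Gamma(q)<\infty. \tag{1}
$$

The first bound says that the static susceptibility is bounded. The second is a momentum-resolved form of the Korringa law.

*(B) Band metal.* The Bloch Hamiltonian $\mathsf H(k)$ is a finite matrix with hopping range $r_0$. We choose the Fermi level at zero and units such that $\|\mathsf H(k)\|_{\rm op}\le1$. With $G(r,z)=\int_k e^{ik\cdot r}(z-\mathsf H(k))^{-1}$ and a fixed on-site spin matrix $\mathsf S$,

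$$
J(r)=-\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,{\rm Tr}\,\{\mathsf S\,G(r,i\omega)\,\mathsf S\,G(-r,i\omega)\}. \tag{2}
$$

We call the Fermi surface *nonsingular* if, near each of its points, the eigenvalues that vanish there form one branch $\lambda(k)$ with $\nabla\lambda\ne0$. The branch may be degenerate, for example by spin. Perfect nesting is allowed, so the susceptibility need not be bounded.

Below, $\|\cdot\|$ is the Frobenius norm and $C$, $c$ are positive constants.

## 3. Results and discussions

We first show that the nonlinear susceptibility controls the whole zero-field overlap distribution.

**Theorem 1.** *Let the law of the couplings be invariant under all gauge transformations $J_{ij}\to\xi_i\xi_jJ_{ij}$, $\xi_i=\pm1$. For every $N$, $T>0$ and $h>0$, with $\theta=\tanh h$,*

$$
\Big[\Big\langle\min\Big\{1,\Big(\frac{\theta^2Q}{64}\Big)^2\Big\}\Big\rangle\Big]\le 11\,N\int_0^h h'\chi_{\rm nl}(h')\,dh'. \tag{3}
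$$

*Proof.* Fix the couplings. Let $Z(h\xi)$ be the partition function in the fields $h\xi_i$, and let $\mathbb E_0$ be the uniform average over the signs ξ. Define

$$
\Lambda(\xi)=\Big\langle\prod_i(1+\theta\xi_i\sigma_i)\Big\rangle=\frac{Z(h\xi)}{Z(0)\cosh^Nh},\qquad D=-\mathbb E_0\ln\Lambda .
$$

As in signal detection, Λ is a likelihood ratio. It is the density of the law obtained by drawing σ from the zero-field Gibbs measure and then drawing independent signs $\xi_i$ with means $\theta\sigma_i$. Jensen's inequality gives $D\ge0$ and, for any function $f(\xi)$,

$$
D\ge \mathbb E_0f-\ln\mathbb E_0(\Lambda e^f). \tag{4}
$$

*Step 1: a quadratic test function.* Let $A$ be positive semidefinite with $a=\|A\|\le1/16$, and let $A'$ be $A$ with its diagonal removed. Take $f=-\xi\cdot A'\xi$, so that $\mathbb E_0f=0$.

Given σ, write $\xi=\theta\sigma+\zeta$. The $\zeta_i$ are independent and centered, and each lies in an interval of length two. Hence $\mathbb E e^{v\cdot\zeta}\le e^{|v|^2/2}$ for every vector $v$.

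We use the decoupling inequality [13, Theorem 6.1.1]. It states that $\mathbb EF(\zeta\cdot A'\zeta)\le\mathbb EF(4\zeta\cdot A'\zeta')$ for convex $F$ and a matrix $A'$ with zero diagonal, where ζ′ is an independent copy of ζ. With a standard Gaussian vector $g$,

$$
\mathbb Ee^{-2\zeta\cdot A'\zeta}\le\mathbb Ee^{32|A'\zeta|^2}=\mathbb Ee^{8g\cdot A'\zeta}\le\mathbb Ee^{32|A'g|^2}=\det(1-64A'^2)^{-1/2}\le e^{64a^2}.
$$

The Cauchy–Schwarz inequality then yields

$$
\ln\mathbb E(e^f\mid\sigma)\le-\theta^2\sigma\cdot A'\sigma+4\theta^2|A'\sigma|^2+32a^2 .
$$

Put $u=\theta^2\sigma\cdot A\sigma$. The first term on the right equals $-u+\theta^2{\rm Tr}A$, which is at most $-u+a^2+N\theta^4/4$. Since $|A'\sigma|^2\le2a\,\sigma\cdot A\sigma+2a^2$, the second term is at most $u/2+8a^2$.

Set $w=e^{-u/2}$ and $\Delta=\langle1-w\rangle$. Because $-\ln\langle w\rangle\ge\Delta$, equation (4) gives

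$$
\Delta\le D+N\theta^4/4+41a^2. \tag{5}
$$

*Step 2: choice of the matrix.* We choose $A$ so that $w$ suppresses the configurations with large overlap. The idea is akin to the change of density in Maurey's factorization theorem [14].

Let $A$ maximize $\Delta-256a^2$ over all real symmetric matrices. A maximizer exists because Δ < 1, and comparison with $A=0$ shows that $256a^2\le\Delta<1$. Stationarity gives

$$
A=\frac{\theta^2}{1024}\langle w\,\sigma\sigma^{\sf T}\rangle .
$$

Thus $A$ is positive semidefinite, $0<w\le1$, and (5) applies. It gives $\Delta\le\frac{256}{215}(D+N\theta^4/4)$.

Let $w'=w(\sigma')$. Taking the squared norm of the stationarity equation, we find

$$
\langle ww'(\theta^2Q/64)^2\rangle=256a^2\le\Delta .
$$

For $x\ge0$ we have $\min\{1,x\}\le ww'x+(1-w)+(1-w')$. The thermal average in (3) is therefore at most $3\Delta$.

*Step 3: disorder average.* Gauge invariance gives $[D]=N\int_0^h(\tanh h'-m(h'))\,dh'$. Also, $\int_0^h(h'-\tanh h')\,dh'\ge\theta^4/12$. It follows that

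$$
[D]+N\theta^4/4\le3N\int_0^hh'\chi_{\rm nl}(h')\,dh' .
$$

Since $9\cdot256/215<11$, this proves (3). ∎

**Corollary.** *Property (i) implies $[\langle|Q|\rangle]\le CN^{\delta/(\delta+1)}$. Properties (i) and (ii) together imply*

$$
\chi_{\rm SG}\le C\,N^{(\delta-1)/(\delta+1)}. \tag{6}
$$

*The constants depend only on $K$ and δ.*

*Proof.* For $n\ge128$ take $\theta^2=64/n$, so that $h\le1$ and $h^2\le128/n$. Then (3) gives

$$
{\rm Prob}(|Q|\ge n)\le6KN(128/n)^{1+1/\delta}=(n_0/n)^{1+1/\delta},\qquad n_0=128(6KN)^{\delta/(\delta+1)}.
$$

Integrating over $n$, we get $[\langle|Q|\rangle]\le(1+\delta)n_0$. Hölder's inequality gives $[\langle Q^2\rangle]\le B[\langle|Q|\rangle]^2$, and (6) follows. ∎

For δ = 2 the bound on $|Q|/N$ is $N^{-1/3}$. This is exactly the overlap scale of the critical Sherrington–Kirkpatrick model [15].

Two exponent inequalities follow from (6) in three dimensions. For the first, suppose that (i) and (ii) hold at $T_g$ with $\chi_{\rm SG}\sim L^{2-\eta}$. For the second, suppose that above $T_g$ samples of size $L\sim\varepsilon^{-\nu}$ satisfy (i), (ii) and the bulk law $\chi_{\rm SG}\ge c\,\varepsilon^{-\gamma}$. Then, respectively,

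$$
\eta\ge\frac{5-\delta}{\delta+1},\qquad \nu\ge\frac{\gamma(\delta+1)}{3(\delta-1)}. \tag{7}
$$

The hyperscaling relations assumed in [2] thus hold as one-sided bounds.

Next we turn to the range of the interaction. Define

$$
W(R)=\sum_{|r|\ge R}J(r)^2,\qquad W_e(R)=\sum_{|e\cdot r|\ge R}J(r)^2\le W(R/|e|).
$$

The marginal case α = 1 corresponds to tails of order $1/R$.

**Theorem 2.** *For a correlated metal (A), $W(R)=o(1/R)$. If $\int_q\Gamma^p<\infty$ for some $1<p\le2$, then $W(R)=O(R^{-p})$.*

*Proof.* We separate short and long times, as is done for gapped systems in [16]. The symmetrized response function is

$$
\mathcal C(r,t)=\frac i2\big\langle[s_r(t),s_0]+[s_{-r}(t),s_0]\big\rangle=\int_qe^{iq\cdot r}\int_0^\infty\bar S(q,\omega)\sin\omega t\,d\omega ,
$$

where the square brackets are commutators. The Lieb–Robinson bound for lattice fermions [17] gives $|\mathcal C(r,t)|\le Ce^{-c(|r|-v|t|)}$ with a finite velocity $v$.

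Let $\varphi(x)=1-3x^2+2x^3$. Integration by parts gives

$$
\omega\int_0^\tau\varphi(t/\tau)\sin\omega t\,dt=1-\psi(\omega\tau),\qquad \psi(y)=\int_0^16x(1-x)\cos(xy)\,dx ,
$$

and $|\psi(y)|\le\min\{1,24/y^2\}$. Consequently,

$$
J(r)=\int_0^\tau\varphi(t/\tau)\,\mathcal C(r,t)\,dt+\int_qe^{iq\cdot r}\chi_\tau(q),\qquad \chi_\tau(q)=\int_0^\infty\bar S\,\psi(\omega\tau)\frac{d\omega}{\omega}.
$$

The bound on $|\psi|$ is decreasing and has integral less than 10. So (1) implies $|\chi_\tau(q)|\le\min\{\chi_{\max},10\Gamma(q)/\tau\}$.

Choose $\tau=R/2v$. For $|r|\ge R$ the time integral is exponentially small in $|r|$, and Parseval's identity gives

$$
W(R)\le2\int_q\min\{\chi_{\max},20v\Gamma(q)/R\}^2+O(e^{-cR}).
$$

After multiplication by $R$, the integrand tends to zero and is dominated by $20v\chi_{\max}\Gamma(q)$. This proves the first claim. The second follows from $\min\{x,y\}^2\le x^{2-p}y^p$. ∎

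Perfect nesting violates (1), so it needs a separate argument.

**Theorem 3.** *Consider a band metal (B).*

*(a) If the number of states per cell in $[-E,E]$ is at most $2\rho E$ for all $E>0$, then $W(R)=O(1/R)$.*

*(b) If the Fermi surface is nonsingular, there are a nonzero integer vector $e$ and a number $p>1$ such that $W_e(R)=O(R^{-p})$.*

*Proof.* (a) We use polynomial approximation of the resolvent, as in [18]. Let $n\ge3$ be odd and put $P(E)=T_n(E)/(nE)$, where $T_n$ is the Chebyshev polynomial. For $|E|\le1$ and real ω,

$$
|P(E)|\le\min\Big\{1,\frac1{n|E|}\Big\},\qquad |P(i\omega)|=\frac{\sinh(n\,{\rm arsinh}|\omega|)}{n|\omega|}\ge1+\frac{n^2\omega^2}{7}.
$$

Define $F(E)=P(E)/\{P(i\omega)(i\omega-E)\}$. It differs from $(i\omega-E)^{-1}$ by a polynomial in $E$ of degree $n-2$. Hence, for $|r|\ge nr_0$,

$$
G(r,i\omega)=\int_ke^{ik\cdot r}F(\mathsf H(k)).
$$

With $s=n\omega$ we have $|F(E)|\le nf_s(n|E|)$, where

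$$
f_s(y)=\frac{\min\{1,1/y\}}{(1+s^2/7)\sqrt{s^2+y^2}} .
$$

This function is decreasing. The bound on the number of states and Parseval's identity therefore give, for $|r|\ge nr_0$,

$$
\|G(r,i\omega)\|\le2\rho\int_0^\infty f_s\,dy\le C\mu(s),\qquad \mu(s)=\frac{\ln(2+1/|s|)}{1+s^2},
$$

$$
\sum_{|r|\ge nr_0}\|G(r,i\omega)\|^2\le2\rho n\int_0^\infty f_s^2\,dy\le\frac{Cn}{|s|}.
$$

Let $\mathcal R=-\mathcal R$ be a subset of $\{|r|\ge nr_0\}$ on which $\|G(r,i\omega)\|\le\kappa\mu(s)$ for all $\omega\neq0$. Minkowski's inequality applied to (2) gives

$$
\Big(\sum_{r\in\mathcal R}J(r)^2\Big)^{1/2}\le C\int\frac{ds}{n}\,\kappa\mu(s)\sqrt{\frac n{|s|}}\le\frac{C\kappa}{\sqrt n}. \tag{8}
$$

Taking $\mathcal R=\{|r|\ge nr_0\}$ and κ constant proves (a).

(b) A nonsingular Fermi surface satisfies the hypothesis of (a). In the extended zone it is a closed real-analytic surface, so each connected sheet is either a whole plane or contains no planar piece.

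All planar sheets are parallel, because two intersecting planes would form a singular point. Their normal $u_0$ is parallel to an integer vector. Otherwise the plane would be dense in the Brillouin zone and $\det\mathsf H$ would vanish identically. Choose a nonzero integer vector $e\perp u_0$. If there is no planar sheet, choose any nonzero integer vector.

For small $|E|$ the spectral density is

$$
\varrho_E(r)=\int_{\lambda(k)=E}e^{ik\cdot r}\,\Pi(k)\,\frac{dS}{(2\pi)^3|\nabla\lambda|},
$$

where Π is the band projector. We estimate it on small patches with coordinates $(x_1,x_2)$, using a smooth partition of unity.

On a nonplanar sheet, $\hat r\cdot k$ is a nonconstant analytic function for every unit vector $\hat r$. At each point, some derivative of it of positive order is therefore nonzero. By compactness, this order is at most a fixed $\ell$, and the derivative is bounded away from zero uniformly in $\hat r$ and in small $E$. The van der Corput estimate [19, Chapter VIII, Proposition 5] states that a phase with a nonvanishing derivative of order $j\ge1$ gives decay of order $|r|^{-1/j}$. These sheets thus contribute $O(|r|^{-1/\ell})$.

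Near a planar sheet, the surface $\lambda=E$ has the form

$$
k=k_0+x_1e+x_2e'+E\,\phi(E,x_1,x_2)\,u_0,
$$

with φ smooth and $e'$ a second tangent vector. We absorb the last term into the amplitude and integrate by parts once in $x_1$. Altogether,

$$
\|\varrho_E(r)\|\le C|r|^{-1/\ell}+C\,\frac{1+|E||r|}{|e\cdot r|}. \tag{9}
$$

Now take $\mathcal R=\{|e\cdot r|\ge R,\ |r|\le R^{5/4}\}$, and let $n$ be the largest odd integer with $nr_0\le R/|e|$. Put $b=\min\{1/\ell,1/4\}$.

By (9), energies $|E|\le n^{-1/2}$ contribute at most $CR^{-b}\mu(s)$ to $\|G\|$ on $\mathcal R$. At the remaining energies $|F(E)|\le C/\{(1+s^2)nE^2\}$, so they contribute at most $Cn^{-1/2}\mu(s)$. Thus (8) holds with $\kappa=CR^{-b}$. Using (a) for $|r|>R^{5/4}$, we obtain

$$
W_e(R)\le CR^{-1-2b}+CR^{-5/4},
$$

which proves (b). ∎

Part (a) is sharp, and (b) needs a condition on the Fermi surface. For three decoupled families of half-filled chains, $\mathsf H={\rm diag}(\cos k_1,\cos k_2,\cos k_3)$, the interaction decays as $(-1)^{|r|}/|r|$ along each axis [6]. Every $W_e(R)$ is then of order $1/R$, and the Fermi surface consists of crossing planes.

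We can now combine the bounds on the spins and on the electrons.

**Theorem 4.** *Let the host be a correlated metal (A), or a band metal (B) with a nonsingular Fermi surface. Then properties (i)–(iii) cannot hold together with δ ≤ 2, at any concentration or at any temperatures $T_L$. If $W_e(R)=O(R^{-p})$ for some $e$ and some $1<p<2$, they require*

$$
\delta\ge\frac{3+p}{3-p}>2. \tag{10}
$$

*Proof.* For $t>0$,

$$
\Phi(te)\le2\sum_rJ(r)^2\min\{1,t^2(e\cdot r)^2\}=4t^2\int_0^{1/t}R\,W_e(R)\,dR .
$$

By Theorem 2 or 3, this is $o(t)$ for a suitable $e$. Property (iii) then gives $\chi_{\rm SG}/L\to\infty$. For δ ≤ 2, however, (6) gives $\chi_{\rm SG}\le CL$, a contradiction.

If $W_e(R)=O(R^{-p})$, then $\Phi(te)=O(t^p)$ and $\chi_{\rm SG}\ge cL^p$. Comparison with (6) gives $p\le3(\delta-1)/(\delta+1)$, which is (10). ∎

The marginal class considered in [2] is excluded as well, since it needs $\Phi(k)$ of order $|k|$ in every direction. Whenever $p>1$, in particular for every nonsingular band metal, the gap in (10) also rules out δ = 2 with logarithmic corrections. For the free-electron decay $r^{-3}$, every $p<2$ is allowed and (10) becomes δ ≥ 5.

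Table 1 applies these bounds to the measured exponents. The last column is the largest tail exponent compatible with (iii).

**Table 1.** Bounds from (7) and (10), evaluated at the reported central values and rounded.

| R | γ | δ | η at least | ν at least | p at most |
|---|---|---|---|---|---|
| Dy [1] | 1.08 | 1.70 | 1.22 | 1.39 | 0.78 |
| Tb [1] | 0.90 | 1.70 | 1.22 | 1.16 | 0.78 |
| Gd [1] | 1.24 | 2.16 | 0.90 | 1.13 | 1.10 |
| Dy [2] | 1.00 | 2.1 | 0.94 | 0.94 | 1.06 |

Every entry in the last column is below 9/8. If the host satisfies (1) with $\int_q\Gamma^{9/8}<\infty$, none of these values of δ can belong to a mean-field or long-range critical point with properties (i)–(iii). This condition involves only the nonmagnetic host. It holds for the free-electron gas, where Γ diverges only as $1/|q|$.

Finally, we discuss the limits of these results.

First, (i)–(iii) concern finite samples, and ν is a finite-size exponent, as in [10]. We do not derive these properties from infinite-volume power laws alone.

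Second, the random signs enter only in Step 3 of Theorem 1. For a site-diluted Hamiltonian with the actual oscillating signs, all statements remain true if $m(h)$ is the response to a field of random sign, $m=N^{-1}\sum_i\mathbb E_0[\xi_i\langle\sigma_i\rangle]$. Identifying this with the uniform-field response is the usual Edwards–Anderson modelling assumption. So is the use of two-state spins for the rare-earth moments.

Third, we have not excluded a transition that violates (iii) and happens to have γ = 1 and δ = 2. By (7) it would have η ≥ 1. The usual renormalization-group criterion, which is not a proof, would then make the tails of Theorems 2 and 3(b) irrelevant. The fixed point would be a short-range one, for which simulations give η ≈ −0.39 [20]. This suggests that the measured exponents are effective rather than asymptotic, unless the host lies outside the classes treated here.

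## 4. Conclusion

We proved an exact inequality between the overlap distribution and the nonlinear susceptibility of Ising SGs. With γ = 1 and δ = 2 it forces η ≥ 1 and ν ≥ 1 in three dimensions. A mean-field transition would therefore need the squared RKKY interaction to have a tail at least of order $1/R$ in every lattice direction. Neither a nonsingular Fermi surface nor a correlated metal obeying (1) can provide such a tail. For these hosts, the RKKY Ising SG belongs to neither the mean-field nor the marginal mean-field universality class.
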